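# A short proof that intrinsic characteristic classes of Lie algebroids commute with transverse pullback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frejlich proved that $\operatorname{char}(\phi^!A)=\phi^*\operatorname{char}(A)$ for every map $\phi\colon N\to M$ transverse to a Lie algebroid $A$. His proof uses a normal form theorem for transversals and a construction of adapted connections and metrics for submersions. We give a direct proof that needs neither. We write down one connection on $TN\oplus\phi^*A$ and compute its Chern–Simons class from two exact sequences.

## 1. Introduction

Let $A\to M$ be a Lie algebroid with anchor $\rho$. Its intrinsic characteristic classes $\operatorname{char}^q(A)\in H^{2q-1}(A)$, $q\ge1$, were constructed by Fernandes [Fe] and Crainic [C1, CF]. Up to a constant, the first is the modular class of [ELW].

A smooth map $\phi\colon N\to M$ is *transverse* to $A$ if the bundle map
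$$\pi\colon TN\oplus\phi^*A\longrightarrow\phi^*TM,\qquad \pi(Y,\gamma)=d\phi(Y)-\rho(\gamma),$$
is surjective. Its kernel is then the pullback Lie algebroid $\phi^!A$. The projection $\phi^!A\to A$ is a Lie algebroid morphism, and we write $\phi^*$ for the induced maps on forms and on cohomology.

**Theorem 1** (Frejlich [Fr]). *If $\phi\colon N\to M$ is transverse to $A$, then $\operatorname{char}^q(\phi^!A)=\phi^*\operatorname{char}^q(A)$ for every $q\geq 1$.*

Submersions are transverse to every Lie algebroid, so the classes are weak Morita invariants.

**Previous results.** Crainic [C2] and Ginzburg [G] proved Morita invariance under connectivity assumptions on the fibres. Kosmann-Schwarzbach, Laurent-Gengoux and Weinstein proved Theorem 1 for $q=1$ [KLW, Theorem 3.10] and asked how the higher classes behave under morphisms. The only proof for all $q$ that I know of is Frejlich's. It has three parts.

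1. For a surjective submersion, he builds adapted metrics and, in four steps, a special connection on the pullback algebroid. This uses an Ehresmann connection, its curvature, and a Levi-Civita connection. He then checks that the associated basic connection and its metric dual both split.
2. He reduces closed transverse embeddings to submersions by the normal form theorem of Bursztyn, Lima and Meinrenken [BLM].
3. He factors a general map through its graph.

**What is new.** The proof below treats all transverse maps at once, with arbitrary connections and metrics, and uses no normal form theorem. Its new ingredient is the connection (8) on $TN\oplus\phi^*A$. This connection preserves both $\phi^*A$ and $\phi^!A$. On these two subbundles and their two quotients it induces exactly the four connections that define the two sides of Theorem 1.

The exact sequence defined by $\pi$ was used in [KLW, §3.2], through its determinant, for $q=1$. In place of the determinant we use additivity of Chern–Simons classes (Lemma 2). That lemma is a classical transgression argument in the style of [CS], and related statements appear in [C1]. We prove it in full, so that only definitions and the elementary calculus of connections are taken from the literature.

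Section 2 recalls the definitions, and Sections 3 and 4 contain the proof. Section 5 is not needed for Theorem 1. It shows that the same argument answers the question of [KLW] for all morphisms satisfying a constant rank condition.

## 2. Definitions

Vector bundles are real, metrics are positive definite, and $q\ge1$ is fixed throughout. We write $(\Omega(A),d)$ for the complex of forms of a Lie algebroid $A$.

**Chern–Simons forms.** For a smooth path $D_t$, $0\le t\le1$, of $A$-connections on a vector bundle $W$, with curvatures $R_t$, put
$$I(D_\bullet)=q\int_0^1\operatorname{tr}\big(\dot D_t\,R_t^{q-1}\big)\,dt\ \in\ \Omega^{2q-1}(A).$$
The Chern–Simons form $\operatorname{cs}(D,D')$ is the value of $I$ on the path $(1-t)D+tD'$. Given a metric $g$, viewed as an isomorphism $W\to W^*$, the *metric dual* of $D$ is $D^g=g^{-1}D^\vee g$, where $D^\vee$ is the dual connection on $W^*$. We set
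$$u(D,g)=\operatorname{cs}(D,D^g).$$

**Intrinsic classes.** An ordinary connection $\nabla$ on the vector bundle $A$ defines the *basic* $A$-connections on $A$ and on $TM$:
$$\nabla^A_ab=[a,b]+\nabla_{\rho b}\,a,\qquad \nabla^{TM}_av=[\rho a,v]+\rho\nabla_va. \tag{1}$$
They satisfy $\rho\circ\nabla^A_a=\nabla^{TM}_a\circ\rho$. For any $\nabla$, and any metrics $g$ on $A$ and $g'$ on $TM$,
$$\operatorname{char}^q(A)=\big[\,u(\nabla^A,g)-u(\nabla^{TM},g')\,\big]. \tag{2}$$
This is the standard expression for the secondary classes of the adjoint representation up to homotopy; see [C1, Theorem 2(ii) and the section on Lie algebroids]. It is also the expression used in [Fr, §3]. We omit a normalizing factor that depends only on $q$.

**Pullbacks.** A section of $W\to M$ and its pullback to $\phi^*W$ are denoted by the same letter. Sections of $B=\phi^!A$ are locally of the form
$$\beta=(X,\alpha),\quad \alpha=\sum f_ia_i,\qquad\qquad \beta'=(Y,\gamma),\quad\gamma=\sum h_jb_j,$$
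where $f_i,h_j$ are functions on $N$ and $a_i,b_j$ are sections of $A$, with $d\phi(X)=\rho\alpha$ and $d\phi(Y)=\rho\gamma$. The anchor of $B$ is $\rho_B\beta=X$. Its bracket is by definition [HM]
$$[\beta,\beta']=\Big([X,Y],\ \sum f_ih_j[a_i,b_j]+\sum X(h_j)b_j-\sum Y(f_i)a_i\Big). \tag{3}$$

An $A$-connection $D$ on $W$ pulls back to a $B$-connection on $\phi^*W$, denoted by the same letter:
$$D_\beta\Big(\sum h_jw_j\Big)=\sum X(h_j)w_j+\sum f_ih_j\,D_{a_i}w_j .$$
In a pulled-back frame, its connection matrix is the image of that of $D$ under $\phi^*\colon\Omega(A)\to\Omega(B)$, which is a homomorphism of differential graded algebras. Hence curvatures, metric duals and the forms $u(D,g)$ commute with pullback.

The ordinary connection $\nabla$ pulls back to $\phi^*A$ as usual:
$$\nabla_Y\alpha=\sum Y(f_i)a_i+\sum f_i\nabla_{d\phi(Y)}a_i.$$

## 3. Additivity

**Lemma 2.** *Let $D$ be a connection of a Lie algebroid on a vector bundle $W$, not necessarily flat.*

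(a) *The class $u(W)$ of $u(D,g)$ modulo exact forms does not depend on $g$.*

(b) *If $D$ preserves a subbundle $V$, then $u(W)=u(V)+u(W/V)$ for the induced connections.*

*Proof.* We use the Bianchi identity $d_DR=0$ and the identities $d\operatorname{tr}=\operatorname{tr}d_D$ and $\dot R=d_D\dot D$.

Let $D_s$ and $D'_s$ be two smooth paths of connections. Consider the family $(1-t)D_s+tD'_s$. Let $R$ be its curvature, $\delta$ its covariant differential, and $S,T$ its derivatives in $s,t$. Then $\partial_sT=\partial_tS$, $\partial_sR=\delta S$ and $\partial_tR=\delta T$, so
$$\begin{aligned}
\partial_s\operatorname{tr}(TR^{q-1})-\partial_t\operatorname{tr}(SR^{q-1})
&=\sum_{k+l=q-2}\operatorname{tr}\big((\delta S)R^kTR^l-SR^k(\delta T)R^l\big)\\
&=d\sum_{k+l=q-2}\operatorname{tr}\big(SR^kTR^l\big).
\end{aligned}$$
The sums are empty if $q=1$. Integrating over the unit square gives, modulo exact forms,
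$$\operatorname{cs}(D_1,D_1')-\operatorname{cs}(D_0,D_0')\equiv I(D'_\bullet)-I(D_\bullet). \tag{4}$$

(a) Given metrics $g_0,g_1$, put $g_s=(1-s)g_0+sg_1$, and take $D_s=D$ and $D'_s=D^{g_s}$. Then $I(D_\bullet)=0$. Moreover $\dot D'_s=d_{D'_s}(g_s^{-1}\dot g_s)$, so
$$I(D'_\bullet)=q\,d\int_0^1\operatorname{tr}\big(g_s^{-1}\dot g_s\,R_{D'_s}^{\,q-1}\big)\,ds.$$
Now apply (4).

(b) Fix $g$ and identify $W/V$ with $V^\perp$. Then $D=D_0+\theta$, where $D_0$ is the direct sum of the two induced connections and $\theta$ is a 1-form with values in $\operatorname{Hom}(V^\perp,V)$. Take
$$D_s=D_0+s\theta,\qquad D'_s=D_s^g=D_0^g-s\theta^*.$$
The curvature of $D_s$ is block upper triangular and $\dot D_s=\theta$ is strictly so. Hence $I(D_\bullet)=0$. The same argument with lower triangular blocks gives $I(D'_\bullet)=0$. By (4), $u(D,g)\equiv u(D_0,g)$, and the latter form represents $u(V)+u(W/V)$. ∎

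## 4. Proof of Theorem 1

Let $B=\phi^!A$. Choose any ordinary connections $\nabla$ on $A$ and $\nabla'$ on $B$. Give $B$ and $TN$ the basic $B$-connections $\nabla^B,\nabla^{TN}$ defined by $\nabla'$. Give $\phi^*A$ and $\phi^*TM$ the pullbacks of $\nabla^A,\nabla^{TM}$. Cohomology is a subspace of the space of forms modulo exact forms, so by (2) we must show that
$$u(B)-u(TN)=u(\phi^*A)-u(\phi^*TM). \tag{5}$$

### Step 1. The formulas (1) after pullback

Let $\beta=(X,\alpha)\in\Gamma(B)$, with $\alpha=\sum f_ia_i$ locally. We claim that
$$[\beta,(Y,\gamma)]=\big([X,Y],\ \nabla^A_\beta\gamma-\nabla_Y\alpha\big)\qquad\text{for }(Y,\gamma)\in\Gamma(B), \tag{6}$$
$$d\phi[X,Y]=\nabla^{TM}_\beta\big(d\phi(Y)\big)-\rho\nabla_Y\alpha\qquad\text{for }Y\in\Gamma(TN). \tag{7}$$

For (6), write $\gamma=\sum h_jb_j$, so that $d\phi(Y)=\sum h_j\,\rho b_j$. On expanding, the terms $f_ih_j\nabla_{\rho b_j}a_i$ cancel, leaving
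$$\nabla^A_\beta\gamma-\nabla_Y\alpha=\sum f_ih_j[a_i,b_j]+\sum X(h_j)b_j-\sum Y(f_i)a_i .$$
This is the second component of (3).

For (7), write $d\phi(Y)=\sum h_jv_j$ with vector fields $v_j$ on $M$. In the same way the terms $f_ih_j\,\rho\nabla_{v_j}a_i$ cancel, leaving
$$\nabla^{TM}_\beta\big(d\phi(Y)\big)-\rho\nabla_Y\alpha=\sum f_ih_j[\rho a_i,v_j]+\sum X(h_j)v_j-\sum Y(f_i)\,\rho a_i .$$
Since $d\phi(X)=\sum f_i\,\rho a_i$, the right side applied to $F\in C^\infty(M)$ equals $XY(F\circ\phi)-YX(F\circ\phi)$ by the chain rule. This proves (7).

### Step 2. One connection

By (6), the formula defining $\nabla^B$ makes sense on all of $E=TN\oplus\phi^*A$. For $\beta=(X,\alpha)\in\Gamma(B)$ and any $(Y,\gamma)\in\Gamma(E)$, put
$$\boxed{\,D_\beta(Y,\gamma)=\big([X,Y],\ \nabla^A_\beta\gamma-\nabla_Y\alpha\big)+\nabla'_Y\beta.\,} \tag{8}$$
This is a $B$-connection on $E$. Indeed, multiplying $(Y,\gamma)$ by a function $f$ produces the Leibniz term $X(f)(Y,\gamma)$. Multiplying $\beta$ by $f$ produces the extra term $-Y(f)(X,\alpha)+Y(f)\beta$, which is zero.

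### Step 3. Two exact sequences

Consider
$$0\to\phi^*A\to E\to TN\to0,\qquad\qquad 0\to B\to E\xrightarrow{\ \pi\ }\phi^*TM\to0 .$$
The first sequence is exact by definition of $E$, and the second by transversality. All four maps intertwine the connections:

- Setting $Y=0$ in (8) gives $D_\beta(0,\gamma)=(0,\nabla^A_\beta\gamma)$.
- The $TN$-component of (8) is $[X,Y]+\rho_B\nabla'_Y\beta=\nabla^{TN}_\beta Y$.
- For $\beta'\in\Gamma(B)$, identity (6) gives $D_\beta\beta'=[\beta,\beta']+\nabla'_{\rho_B\beta'}\beta=\nabla^B_\beta\beta'$.
- Since $\pi(\nabla'_Y\beta)=0$ and $\rho\nabla^A_\beta=\nabla^{TM}_\beta\rho$, identity (7) gives
$$\pi D_\beta(Y,\gamma)=d\phi[X,Y]+\rho\nabla_Y\alpha-\rho\nabla^A_\beta\gamma=\nabla^{TM}_\beta\,\pi(Y,\gamma).$$

Applying Lemma 2 to each sequence, we get
$$u(\phi^*A)+u(TN)=u(E)=u(B)+u(\phi^*TM).$$
This is (5), and Theorem 1 is proved. ∎

## 5. Complement: morphisms of constant rank

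Now let $B\to N$ be any Lie algebroid and $\Phi\colon B\to A$ a Lie algebroid morphism covering a map $\phi$, not necessarily transverse. Put $\iota=(\rho_B,\Phi)$ and consider
$$B\xrightarrow{\ \iota\ }E=TN\oplus\phi^*A\xrightarrow{\ \pi\ }\phi^*TM .$$
By the definition of a morphism [HM], $\pi\iota=0$, and $\iota[\beta,\beta']$ is the right side of (3) whenever $\iota\beta=(X,\alpha)$ and $\iota\beta'=(Y,\gamma)$.

**Theorem 3.** *Suppose that $\iota$ and $\pi$ have constant rank. Then*
$$K=\ker\iota,\qquad Q=\ker\pi/\operatorname{im}\iota,\qquad \nu=\operatorname{coker}\pi$$
*carry canonical flat $B$-connections, and, with the normalization (2),*
$$\operatorname{char}^q(B)-\Phi^*\operatorname{char}^q(A)=u(K)-u(Q)+u(\nu).$$

*Proof.* Since $\pi$ has constant rank, $\ker\pi$ is a Lie algebroid with the bracket (3) [HM], and $\iota\colon B\to\ker\pi$ preserves brackets. Define $D$ by (8), with $(X,\alpha)=\iota\beta$ and with last term $\iota(\nabla'_Y\beta)$. The computations of Section 4 apply unchanged. They show that $D$ is a $B$-connection, that $u(E)=u(\phi^*A)+u(TN)$, and that $\iota$ and $\pi$ intertwine the connections. Lemma 2 then gives
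$$\begin{aligned}
u(B)&=u(K)+u(\operatorname{im}\iota),\\
u(E)&=u(\operatorname{im}\iota)+u(Q)+u(\operatorname{im}\pi),\\
u(\phi^*TM)&=u(\operatorname{im}\pi)+u(\nu).
\end{aligned}$$
The alternating sum of these equations is the stated formula.

By (1), (6) and (8), the induced connections on $K$, $Q$ and $\nu$ are determined by
$$\beta\cdot k=[\beta,k],\qquad \beta\cdot\overline e=\overline{[\iota\beta,e]},\qquad \beta\cdot\overline v=\sum f_i\,\overline{[\rho a_i,v]},$$
where $k\in\Gamma(K)$, $e\in\Gamma(\ker\pi)$, $v\in\Gamma(TM)$ and $\Phi\beta=\sum f_ia_i$. These formulas involve neither $\nabla$ nor $\nabla'$.

The first two connections are flat by the Jacobi identity. For the third, $\nabla^{TM}_a$ acts on $\Gamma(TM)/\rho\Gamma(A)$ as $[\rho a,\cdot\,]$. By the Jacobi identity, the curvature of $\nabla^{TM}$ therefore takes values in $\rho(A)$. Its pullback takes values in $\operatorname{im}\pi$, so $\nu$ is flat. ∎

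In particular, whenever $\pi$ has constant rank,
$$\operatorname{char}^q(\phi^!A)=\phi^*\operatorname{char}^q(A)+u(\nu),$$
and transversality is the case $\nu=0$. If $A$ is the zero algebroid over a point, Theorem 3 recovers Crainic's formula [C1] for a regular algebroid: $\operatorname{char}^q(B)=u(\ker\rho_B)-u(\operatorname{coker}\rho_B)$.
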